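\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{frontmatter}

\title{Existence and density of positive ancient solutions for critical and indefinite fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wu and Wang proved that the equation
$$\partial_t u+\Ds u=x_1u^p,\qquad (x,t)\in\R^n\times\R,$$
has no bounded positive solution. We show that boundedness cannot be dropped. If $\frac12\le s<1$, $n>6s$ and $p=\frac{n+2s}{n-2s}$, there is a positive entire solution which is bounded on $\R^n\times[t_0,\infty)$ for every $t_0$. This is a nonlocal effect: for $s=1$ there is no such solution for any $p>1$. The construction rests on a general approximation theorem, which says that at the Sobolev exponent a solution driven by a nonnegative source is a limit of positive ancient solutions with no source. For the energy-critical equation $\partial_tu+\Ds u=u^p$ with $0<s\le1$ and $n>6s$, it follows that every nonnegative continuous function vanishing at infinity is a uniform limit of time slices of positive ancient solutions. The same holds in half spaces and in bounded domains.
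\end{abstract}
\end{frontmatter}

\section{Introduction}

Equations involving the fractional Laplacian describe diffusion with long jumps, and their positive solutions tend to be very rigid. In the elliptic case, symmetry and nonexistence have been obtained by the extension method \cite{CS}, by moving planes in integral form \cite{CLO} and by the direct method of moving planes \cite{CLL}. Several of the basic theorems need no bound on the solution. An example is the classification at the Sobolev exponent \cite{CGS,CLO,CLL}. Parabolic moving plane arguments, on the other hand, assume some control of the solution as $t\to-\infty$.

This paper asks whether that control is needed. The starting point is the indefinite equation
\begin{equation}\label{main}
\partial_tu+\Ds u=x_1u^p,\qquad (x,t)\in\R^n\times\R .
\end{equation}
For $0<s<1$,
$$\Ds u(x,t)=C_{n,s}\,P.V.\int_{\R^n}\frac{u(x,t)-u(y,t)}{|x-y|^{n+2s}}\,dy,$$
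and for $s=1$ the operator is $-\Delta$. A solution is \emph{entire} if it is defined for all $t\in\R$, and \emph{ancient} if it is defined for all sufficiently negative $t$. The classical solutions in this paper are $C^2$ in $x$, $C^1$ in $t$, and bounded on $\R^n\times J$ for each compact time interval $J$.

For the elliptic equation $-\Delta u=a(x_1)u^p$, Liouville theorems were proved in \cite{BCN,DL}. Their fractional versions are in \cite{CZ,BDGQ,CLZ}.

For the parabolic equation \eqref{main}, bounded positive solutions were excluded for all $p>1$ by Pol\'a\v cik and Quittner \cite{PQ} when $s=1$, and by Chen, Wu and Wang \cite{CWW} when $0<s<1$. In a priori estimates these results are used together with Liouville theorems for
\begin{equation}\label{fujita}
\partial_tu+\Ds u=u^p\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\end{equation}
where $\Omega$ is $\R^n$ or a half space; see \cite{PQS}.

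For \eqref{fujita} with $s=1$, $\Omega=\R^n$ and $p$ subcritical, no bound is needed. By Quittner \cite{Q} and Merle and Zaag \cite{MZ}, there is no positive entire solution, and positive ancient solutions do not depend on $x$. Guo, Ouyang and Xie \cite{GOX} recently extended the first statement to $(\partial_t-\Delta)^s$. At the critical exponent, special ancient solutions are known for $s=1$ and $n\ge7$. These include the orbits leaving the ground state \cite{CMR} and the bubble towers of \cite{SWZ}. We show that at this exponent positive ancient solutions are in fact dense, and that the Liouville theorem for \eqref{main} fails.

Write $p_S=\frac{n+2s}{n-2s}$. The main results are the following.

\begin{theorem}\label{thm1}
Let $0<s<1$, $n>6s$ and $p=p_S$. Assume $2sp>1$, which is automatic if $s\ge\frac12$. Then \eqref{main} has a positive classical entire solution. It is bounded on $\R^n\times[t_0,\infty)$ for every $t_0$. For each $t$ it tends to $0$ as $|x|\to\infty$, so it is not monotone in $x_1$.
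\end{theorem}

From now on $\Omega$ is $\R^n$, a half space, or a smooth bounded domain.

\begin{theorem}\label{thm2}
Let $0<s\le1$, $n>6s$, $p=p_S$ and $-\infty\le T_0<0$. For every nonnegative $u_0\in C_0(\Omega)$ and every $\delta>0$, there is a positive classical solution of \eqref{fujita} on $(T_0,0]$ such that
$$\|u(\cdot,0)-u_0\|_{L^\infty}<\delta,\qquad \lim_{t\downarrow T_0}\|u(\cdot,t)\|_{L^1}=0 .$$
Moreover, \eqref{fujita} has positive entire solutions, and in a ball it has nonradial ones.
\end{theorem}

Both results come from one statement about the problem
\begin{equation}\label{gen}
\partial_tu+\Ds u=a(x_1)u^p+G(x,t)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\end{equation}
under the following hypothesis.

\medskip\noindent
\textbf{(A)} $0<s\le1$, $n>6s$ and $p=p_S$. The weight $a$ is smooth, and $|a(x_1)|\le C(1+|x_1|)^\gamma$ with $0\le\gamma<2sp$. It is positive on a nonempty open set $\omega\subset\Omega$. If $s=1$, it is constant on $\omega$.
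\medskip

A \emph{source} is a bounded measurable function $G\ge0$ with compact support in $\omega\times\R$. Put
$$\langle x\rangle=(1+|x|^2)^{1/2},\qquad \varrho(x)=\langle x\rangle^{-n-2s},\qquad \|f\|_\varrho=\sup|f|/\varrho .$$
Let $u[G]$ be the solution of \eqref{gen} that vanishes for very negative $t$, continued as long as $\|u(t)\|_\varrho$ stays bounded. Finally, set
$$d_T(u,v)=\sup_{t\le T}\|u(t)-v(t)\|_{L^1}+\|u(T)-v(T)\|_\varrho .$$

\begin{theorem}\label{thm3}
Assume {\rm(A)} and let $-\infty\le T_0<T<\infty$. Let $G\not\equiv0$ be a source supported in $\omega\times(T_0,T)$ such that $u[G]$ exists up to time $T$. For every $\delta>0$ there is a positive classical solution $u$ of \eqref{gen} on $(T_0,T]$, with zero source, such that
$$d_T(u,u[G])<\delta,\qquad \lim_{t\downarrow T_0}\|u(t)\|_{L^1}=0 .$$
Here $u$ is extended by zero for $t\le T_0$.
\end{theorem}

The extra condition on $a$ for $s=1$ cannot be omitted, and Theorem \ref{thm1} has no local counterpart.

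\begin{theorem}\label{thm4}
Let $n\ge1$ and $p>1$. Let $u\ge0$ be a classical solution of $\partial_tu-\Delta u=x_1u^p$ in $\R^n\times(-\infty,T)$ which is bounded on compact time intervals. Then $u\equiv0$.
\end{theorem}

\begin{remark}
(i) Adding dummy variables in Theorem \ref{thm1} gives positive entire solutions of \eqref{main} for the supercritical exponents $p=\frac{m+2s}{m-2s}$, where $m$ is an integer, $6s<m<n$ and $2sp>1$.

(ii) Theorem \ref{thm2} shows that the half space Liouville theorem \cite{PQS,Q} and radial symmetry in balls \cite{P,WC} also fail at $p=p_S$ without a bound at $t=-\infty$.

(iii) For finite $T_0$, Theorem \ref{thm2} says that positive classical solutions with zero initial datum in $L^1$ reach a dense set of nonnegative states in any prescribed time. The self-similar example of nonuniqueness due to Haraux and Weissler \cite{HW} requires $p<p_S$.

(iv) The existence results make no claim for $n\le6s$ or for other supercritical exponents.
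\end{remark}

We now describe the ideas. From far away, a stationary bubble of scale $\e$ looks like the potential of a point mass of size $\e^{(n-2s)/2}$. A cloud of about $\e^{-(n-2s)/2}$ bubbles can therefore imitate a source $g(x)$. Formally, a bounded background changes the scale of a bubble at the relative rate $\e^{(n-6s)/2}$, and the gradient of $a$ moves its center with speed $\e^{2-2s}$. Under (A) both effects vanish as $\e\to0$.

In the first step we tune the unstable mode of every bubble so that the cloud survives until a prescribed time and then collapses. This imitates any source that decreases in time.

In the second step we imitate sources that increase in time. A bubble multiplied by $\theta<1$ is a strict supersolution. If $\theta$ approaches $1$ quickly, the scale of the bubble can be changed at will while the source that sustains it keeps decreasing. The first step then removes this new source by means of much finer clouds.

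The two steps together move any source into the past, and iteration gives Theorem \ref{thm3}.

Several ingredients are borrowed. Finitely many bubbles were glued for critical heat equations in \cite{CDM,MSWZZ,SWZ}, and the dynamics near one bubble was analyzed in \cite{CMR}. We control the unstable modes by a topological shooting argument as in \cite{CMM}. That many small inclusions produce an extra term in the limit goes back to \cite{CM}. The repeated replacement of a force by a finer one is in the spirit of Shnirelman \cite{Sh}. The density theorem of \cite{DSV} is of a different nature, since it is local and uses arbitrary exterior data.

Section 2 contains the estimates for clouds. In Section 3 we prove Theorem \ref{thm3}, and in Section 4 we deduce Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm4} is proved in Section 5.

\section{Clouds of bubbles}

Assume (A). Put $\alpha=n-2s$ and $\HH=\partial_t+\Ds$, so that $\alpha>4s$ and $1<p<2$. We write $a(x)$ for $a(x_1)$. Let $\iota=1$ if $s<1$ and $\iota=0$ if $s=1$. Fix $\nu$ with
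\begin{equation}\label{nu}
s<\nu<\min\{2s,\alpha/4\},\qquad \nu<1\ \text{ if }s<1 .
\end{equation}

Equations are understood in the mild sense for the Dirichlet semigroup $S(t)$ of $\Omega$. Its kernel is at most $CP_t(x-y)$, where
$$P_t(x)=t\,(t^{1/2s}+|x|)^{-n-2s}.$$
If $|\HH\psi|\le C_0|\psi|+f$, then Duhamel's formula gives
\begin{equation}\label{duh}
|\psi(t)|\le e^{C_0(t-t_*)}\Big(S(t-t_*)|\psi(t_*)|+\int_{t_*}^tS(t-\tau)f(\tau)\,d\tau\Big).
\end{equation}
We have $S(t)\varrho\le e^{Ct}\varrho$ and $|a|\varrho^{p-1}\le C$. Hence \eqref{gen} is locally well posed in the norm $\|\cdot\|_\varrho$ and obeys the comparison principle. In this norm the solution depends continuously on the datum. It also depends continuously on the source, for bounded $L^1$ convergence with supports in a fixed compact set.

Let $U=c\langle z\rangle^{-\alpha}$ solve $\Ds U=U^p$, and let $\mathcal L=\Ds-pU^{p-1}$ on $L^2(\R^n)$. We use the following known facts. The kernel of $\mathcal L$ is spanned by
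$$Z_0=\tfrac\alpha2U+z\cdot\nabla U,\qquad Z_k=\partial_kU\quad(1\le k\le n);$$
see \cite{BE,DDS}. Since $U$ is a Sobolev extremal, the negative spectrum consists of one simple eigenvalue $-e_0$, with a smooth radial eigenfunction $Z_{-1}$. These functions are mutually orthogonal and satisfy
\begin{equation}\label{Z}
|Z_k|+\langle z\rangle|\nabla Z_k|\le CU,\qquad -1\le k\le n .
\end{equation}
For $k=-1$ this follows from the decay of the kernel of $(\Ds+e_0)^{-1}$; compare \cite[Appendix C]{FLS}.

Fix a ball $B$ of diameter less than $1$ with $2B\Subset\omega$, and a function $0\le g\in C_c^\infty(B)$, $g\not\equiv0$. Fix $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\operatorname{supp}g$. Set
$$\Gamma=(-\Delta)^{-s}g\ \text{ in }\R^n,\qquad A=a^{-1/(p-1)},\qquad \mu=\e^{\alpha/2},\qquad L=|\log\e| .$$
If $s\le\frac12$, let $D=n$ and $\Pi x=x$. If $s>\frac12$, let $D=n-1$ and $\Pi x=x'=(x_2,\dots,x_n)$. In both cases $D>\alpha$, so $\mu^{1/D}\gg\e^{1/2}L$. By Lemma \ref{centers} in the Appendix, along a sequence $\e\to0$ there are points $\xi_1^0,\dots,\xi_N^0\in\operatorname{supp}g$ with
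\begin{equation}\label{pts}
N\mu\le C,\quad |\Pi\xi_i^0-\Pi\xi_j^0|\ge c\mu^{1/D}\ (i\ne j),\quad
\Big(\int U^p\Big)\mu\sum_jA(\xi_j^0)\delta_{\xi_j^0}\rightharpoonup g .
\end{equation}

Let $J=[t_*,t_2]$ be a fixed interval. A \emph{cloud}, on $J$ or on an initial subinterval, is a sum
$$\Sigma=\sum_jU_j,\qquad U_j(x,t)=\theta(t)A(\xi_j(t))\,\lambda_j(t)^{-\alpha/2}\,U\Big(\frac{x-\xi_j(t)}{\lambda_j(t)}\Big),$$
of one of two kinds.
\begin{itemize}
\item \emph{Driven.} Here $\xi_j\equiv\xi_j^0$. The functions $\theta\in[0,1]$ and $\lambda_j/\e>0$ are smooth and independent of $j$ and $\e$. We put $\sigma=\theta(\lambda_j/\e)^{\alpha/2}$.
\item \emph{Free.} Here $\theta=\sigma\equiv1$, the pair $(\lambda_j,\xi_j)$ starts at $(\e,\xi_j^0)$, and
\begin{equation}\label{free}
|\dot\lambda_j|+|\dot\xi_j'|=o(\e),\qquad |\dot\xi_{j,1}|\le o(\e)+C\iota\,\e^{2-2s}.
\end{equation}
\end{itemize}
Constants may depend on all fixed data, but not on $\e$. The symbol $o(1)$ refers to $\e\to0$ and is uniform in $x$, $t$ and $j$.

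In either case $\xi_j=\xi_j^0+o(1)$ and $|\Pi(\xi_j-\xi_j^0)|\le C\e$, so the separation in \eqref{pts} persists. Let $\ell_j=\e+|x-\xi_j(t)|$, and let $i=i(x,t)$ be the index of a center nearest to $x$. Then
\begin{equation}\label{others}
\mu\sum_{j\ne i}\ell_j^{-\alpha}\le C,\qquad \sum_{j\ne i}U_j=\sigma\Gamma+o(1).
\end{equation}
Indeed, all other centers are at distance at least $c\mu^{1/D}$ from $x$, and at most $Cr^D/\mu$ of them lie within distance $r$. These contribute $O(r^{D-\alpha})$. For fixed $r$ the remaining sum converges by \eqref{pts}. The first bound uses only the separation and $N\mu\le C$.

It follows that $\Sigma-\sigma\Gamma\to0$ in $L^1(B)$. It also tends to $0$ in $C^2$ outside any neighborhood of $\operatorname{supp}g$. Since
\begin{equation}\label{conv}
P_t*\ell_j^{-\kappa}\le C(t^{1/2s}+\ell_j)^{-\kappa}\qquad(0<\kappa<n),
\end{equation}
we also have
\begin{equation}\label{smooth}
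P_{\e^s}*\Big(1+\mu\sum_j\ell_j^{-\alpha}\Big)\le C .
\end{equation}

Solutions, remainders and right-hand sides will be measured, in this order, by
$$\WW=\varrho\Big(1+\mu\sum_j\ell_j^{-\alpha}\Big),\quad
\VV=\varrho\Big(1+\mu\sum_j\ell_j^{\nu-\alpha}\Big),\quad
\FF=\varrho\Big(1+\mu\sum_j\ell_j^{\nu-n}\Big).$$
Note that $\VV\le C\WW\le C\FF$ and $\e^{2s}\FF\le\VV$.

The \emph{inner region} is $I=\{|x-\xi_i|\le\e^{1/2}/L\}$, the \emph{outer region} is $\{|x-\xi_i|>\e^{1/2}L\}$, and the \emph{middle region} is the rest. By \eqref{others},
\begin{equation}\label{regions}
\begin{array}{ll}
\VV=o(1)\,\mu\ell_i^{-\alpha}&\text{in the inner region},\\
\FF\ge c\,\e^{\nu/2-s}L^{-n}&\text{in the inner and middle regions},\\
\WW\le CL^\alpha&\text{in the middle region},\\
\WW\le C\varrho,\quad \Sigma=\sigma\Gamma+o(1)&\text{in the outer region}.
\end{array}
\end{equation}
In particular, any power of $L$ is $o(1)\FF$ in the inner and middle regions.

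\begin{lemma}\label{lin}
Suppose that $\|\psi(t)\|_\varrho$ is bounded in $t$, that $|\psi(t_*)|\le M\VV$, and that
$$|\HH\psi|\le M\FF+C_0\big(1+\one_{I^c}|a|\WW^{p-1}\big)|\psi| .$$
Then $|\psi|\le CM\VV$ for small $\e$, with $C$ independent of $M$.
\end{lemma}

\begin{proof}
Let $m=\sup|\psi|/\VV$, which is finite. By \eqref{regions}, $|\HH\psi|\le C|\psi|+(M+o(1)m)\FF$. Now \eqref{duh} and Lemma \ref{pot} in the Appendix give $m\le CM+o(1)m$.
\end{proof}

Next fix a source $h$ and a solution $\bar v\ge0$, bounded in $\|\cdot\|_\varrho$, of
$$\HH\bar v=a\bar v^p+\sigma g+h\quad\text{on }J .$$
We replace $\sigma g$ by a cloud, writing
\begin{equation}\label{ansatz}
\bar u=\bar v+\zeta(\Sigma-\sigma\Gamma)+\psi .
\end{equation}

\begin{lemma}\label{err}
Suppose that $\bar u\ge0$, $|\psi|\le\VV$ and $\HH\bar u=f+h$, where $f=a\bar u^p$ outside $I$. Then $\bar u\le C\WW$ and
$$\HH\psi=\one_I\big(f-\Ds U_i\big)+O(|\psi|)+o(1)\FF .$$
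\end{lemma}

\begin{proof}
The bound on $\bar u$ is immediate. Since $\zeta g=g$,
$$\HH\psi=f-a\bar v^p-\zeta\sum_j\Ds U_j-\zeta(\partial_t\Sigma-\dot\sigma\Gamma)-[\Ds,\zeta](\Sigma-\sigma\Gamma).$$
The commutator is $o(1)\varrho$, by the convergence of $\Sigma-\sigma\Gamma$ noted after \eqref{others}. Where $|x-\xi_j|>\e^{1/2}/L$, we have
\begin{equation}\label{tail}
\Ds U_j\le C\theta\mu\e^{2s}\ell_j^{-n-2s}\le C\theta\e^{s-\nu/2}L^{4s}\,\mu\ell_j^{\nu-n}.
\end{equation}

For a free cloud, \eqref{free} and \eqref{nu} give, on $B$,
$$\frac{|\partial_tU_j|}{\mu\ell_j^{\nu-n}}\le o(1)\ell_j^{2s-\nu}+C|\dot\xi_j|\,(1+\e^{2s-1-\nu})=o(1).$$
For a driven cloud, the proof of \eqref{others} gives $\partial_t\Sigma-\dot\sigma\Gamma=O(\mu\ell_i^{-\alpha})+o(1)$. This is $o(1)\FF$ on $B$ because $\nu<2s$.

It remains to treat $\one_{I^c}a\bar u^p-a\bar v^p$. In the inner and middle regions it is bounded by a power of $L$. In the outer region it is at most $C|\bar u-\bar v|\le C|\psi|+o(1)\varrho$ in absolute value.
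\end{proof}

The next lemma says that a very small push downward destroys the whole cloud.

\begin{lemma}\label{collapse}
Assume the hypotheses of Lemma \ref{err} on all of $J$, with $\psi=o(1)\VV$ and
$$a\bar u^p\le f=(1+o(1))\Ds U_i\quad\text{in }I .$$
Fix $t_1\in(t_*,t_2)$. Let $v$ equal $\bar v$ up to $t_1$ and solve $\HH v=av^p+h$ afterwards. Let $0\le u\le\bar u$ and $w=\bar u-u$. Suppose that, for some $t'\in[t_*,t_1+\e]$:
\begin{itemize}
\item[(a)] $\int_Bw(t')\ge\e^3$, and for $t\ge\min\{t',t_1\}$ we have $\HH u=au^p+h$ and $\theta\ge\frac12$;
\item[(b)] for $t\le t_1$ we have $|\HH w|\le Cw+k$, where $k$ and $w(t_*)$ vanish outside $B$ and have $L^1$ norms $o(1)$.
\end{itemize}
Then $\sup_J\|u-v\|_{L^1}+\|u(t_2)-v(t_2)\|_\varrho\to0$.
\end{lemma}

\begin{proof}
Fix small $\eta,\kappa>0$. For a large $K$, call the balls $B(\xi_j,K\lambda_j)$ the cores.

\emph{Step 1.} We show that $u\le\kappa\bar u$ in the cores for $t\ge t'+2\eta$.

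For $t\ge t'$ we have $w\ge0$ everywhere and $\HH w=f-au^p\ge0$ in $2B$. So $w$ is bounded below by Duhamel's formula for the Dirichlet heat kernel of $2B$. On $B\times B$ this kernel is positive, and it differs from the kernel of $\R^n$ by a bounded amount. By (a), $w\ge c_\eta\e^3$ on $B$ for $t\ge t'+\eta$. Hence $w\ge\e^{3+\alpha}\bar u$ there.

Choose $\delta>0$ so that the concave function $\Phi(m)=(1-\delta)(1-(1-m)^p)$ satisfies $\Phi(1-\kappa)>1-\kappa$. Then $\Phi(m)\ge(1+c)m$ on $[0,1-\kappa]$ for some $c>0$. We have $(-\Delta)^{-s}(\one_{\{|z|>K-1\}}U^p)\le CK^{-s}U$. So for every large $K$ there is $\tau_0$ with
$$\int_0^{\tau_0}e^{-\tau\Ds}\big(\one_{B_{K-1}}U^p\big)\,d\tau\ge(1-\delta/2)\,U\quad\text{in }B_K .$$

Suppose that $w\ge m\bar u$ in the cores from some time on. There we have $f-au^p\ge(1-(1-m)^p)f$ and $\bar u=(1+o(1))U_i$. During a time $O(\e^{2s})$, the quantities $\theta$, $\lambda_j/\e$ and $\xi_j/\e$ change by $o(1)$. Duhamel's formula and scaling therefore give $w\ge\Phi(m)\bar u$ in the cores, after a delay $C\tau_0\e^{2s}$. The smallness of $\e$ needed here does not depend on $m$. After $O(L)$ repetitions we reach $m=1-\kappa$, with total delay $o(1)$.

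\emph{Step 2.} We show that $u\le C\varrho$ for $t\ge t'+3\eta$, with $C$ independent of $\eta$.

By Step 1 and $u\le C\WW$, for $t\ge t'+2\eta$,
$$|a|u^{p-1}\le C+C(\kappa^{p-1}+K^{-s})\sum_jk_j,\qquad k_j=\e^s\ell_j^{-3s}\one_{\{\ell_j\le\e^{1/2}\}} .$$
Each $|x|^{-\alpha}*k_j$ is bounded, and $\int k_j\le C\e^{(n-s)/2}\le C\mu$. So $|x|^{-\alpha}*\sum_jk_j\le C$ by \eqref{others}. Apply Duhamel's formula on $[t-\e^s,t]$, freeze the centers as in Lemma \ref{pot}, and use \eqref{smooth}. If $\kappa$ is small and $K$ is large, this gives
$$\|u(t)\|_\infty\le C+\tfrac12\sup_{[t-\e^s,t]}\|u\|_\infty .$$
Starting from $u\le C/\mu$, we get $u\le C$ after $O(L)$ iterations. Outside $B$ we already have $u\le\bar u\le C\varrho$.

\emph{Step 3.} We compare $u$ with $v$.

By Step 2, on $[t_1,t_2]$,
$$|\HH(u-v)|\le C|u-v|+C\WW^p\,\one_{B\times[t_1,t_1+4\eta]} .$$
The last term has integral at most $C\eta$, since $\int_B\WW^p\le C(1+N\mu)$. For $t\le t_1$,
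$$|u-v|\le w+\zeta|\Sigma-\sigma\Gamma|+o(1)\VV,$$
and $w$ is controlled by (b) and \eqref{duh}. Also $\VV\le C\varrho$ outside $B$ and $\|\VV\|_{L^1}\le C$. Finally, $S(t)$ is a contraction in $L^1$, and $\|S(t)F\|_\varrho\le C\|F\|_{L^1}$ if $F$ is supported in $B$ and $(t_2-t_1)/2\le t\le|J|$. So \eqref{duh} bounds the quantity in the statement by $C\eta+o(1)$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Approximation}

In this section we prove Theorem \ref{thm3}. We first remove a source that is switched off at a given time.

\begin{proposition}\label{off}
Let $g$ be as in Section 2, let $h$ be a source, and let $t_0<t_1<T$. Suppose that $v=u[h+g\one_{(t_0,t_1)}]$ exists up to $T$. For every $\delta>0$ there is a source $G$ supported in $B\times[t_0-\delta,t_0]$ such that $d_T(u[h+G],v)<\delta$.
\end{proposition}

\begin{proof}
Choose $t_2\in(t_1,T)$ so that $\bar v=u[h+g\one_{(t_0,t_2)}]$ exists up to $t_2$. Let $J=[t_0,t_2]$ and $\theta=\sigma=1$.

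\emph{Step 1.} We choose the initial data and the parameters.

Let $R=\e^{-1/2}$ and $\chi(z)=\chi_0(|z|/R)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given $\bar u$ and $(\lambda_j,\xi_j)$, put
$$\varphi_j(z)=\frac{\lambda_j^{\alpha/2}}{A(\xi_j)}\,\bar u(\xi_j+\lambda_jz)-U(z),\qquad
q_{jk}=\frac{\int\varphi_j\chi Z_k}{\int Z_k^2}\quad(-1\le k\le n).$$
By \eqref{nu} and \eqref{Z},
\begin{equation}\label{gram}
\mu\le\e^{2\nu},\qquad \mu\int_{B_{2R}}U+\int_{B_R^c}|Z_kZ_l|\le C\e^{\alpha/2-s}=o(\e^\nu).
\end{equation}

For $b\in Q=[-\e^{3\nu/2},\e^{3\nu/2}]^N$ and $(\lambda_j,\xi_j)=(\e,\xi_j^0)$, set
$$\Theta_b=\zeta(\Sigma-\Gamma+\delta_\e)+\sum_{j,k}c_{jk}A(\xi_j^0)\e^{-\alpha/2}(\chi Z_k)\Big(\frac{x-\xi_j^0}{\e}\Big).$$
The $c_{jk}$ are determined by requiring that $v(t_0)+\Theta_b$ have $q_{j,-1}=b_j$, and $q_{jk}=0$ for $k\ge0$. Without the last sum we would have $\varphi_j=O(\mu)$ on $B_{2R}$. So by \eqref{gram} these linear systems are uniquely solvable, and $c_{jk}=o(\e^\nu)$. By \eqref{others} and \eqref{Z} we can choose $\delta_\e\to0$, independently of $b$, so that $\Theta_b\ge\e\zeta$. Also $\|\Theta_b\|_{L^1}=o(1)$.

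Let $\bar u\ge0$ solve $\HH\bar u=a\bar u^p+h$ with $\bar u(t_0)=v(t_0)+\Theta_b$. Define the parameters by the ordinary differential equations
\begin{equation}\label{ode}
\lambda_j^{2s-1}\dot\lambda_j=-q_{j0},\qquad \lambda_j^{2s-1}\dot\xi_{j,k}=-q_{jk}\quad(1\le k\le n),
\end{equation}
and define $\psi$ by \eqref{ansatz}. Then $\psi(t_0)=o(1)\VV$. Let $[t_0,t(b)]$ be the largest subinterval of $J$ on which, for all $j$,
\begin{gather}
|\psi|\le\VV,\quad \tfrac\e2\le\lambda_j\le2\e,\quad |\xi_j-\xi_j^0|\le 1/L,\quad |\Pi(\xi_j-\xi_j^0)|\le\e^{1/2},\label{boot}\\
|q_{j,-1}|\le\e^{3\nu/2}.\label{exit}
\end{gather}
The solution cannot blow up while \eqref{boot} holds. The estimates in Steps 2 and 3 are made on this interval and are uniform in $b$.

\emph{Step 2.} We show that $\Sigma$ is a free cloud.

Drop the index $j$. The centers remain separated, so the first bound in \eqref{others} and the bound \eqref{smooth} hold. Thus $|\varphi|\le C(\e^\nu\langle z\rangle^{\nu-\alpha}+\mu)\le CU$ on $B_{2R}$, and
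\begin{equation}\label{phi}
|q_k|\le C\int_{B_{2R}}|\varphi|U\le C\e^\nu,\qquad \int_{B_{2R}}U^{p-1}\varphi^2\le C\e^{2\nu}.
\end{equation}
On $B_{2R}$, in the sense of distributions,
\begin{align*}
\lambda^{2s}\partial_t\varphi+\mathcal L\varphi={}&\big[(U+\varphi)^p-U^p-pU^{p-1}\varphi\big]+\Big[\frac{a(\xi+\lambda z)}{a(\xi)}-1\Big](U+\varphi)^p\\
&-\Big[q_0\big(\tfrac\alpha2+z\cdot\nabla\big)+\sum_{l=1}^nq_l\partial_l+\lambda^{2s}\frac{d}{dt}\log A(\xi)\Big](U+\varphi)+O(\e^{2s}\mu).
\end{align*}
We test this equation with $\chi Z_k$ and treat the terms in turn.

\begin{itemize}
\item The term $\mathcal L\varphi$ gives the eigenvalue term and a commutator. By \eqref{Z}, $|[\Ds,\chi]Z_k|\le CR^{2s}(R+|z|)^{-n-2s}$. So the commutator contributes $O(\mu)$, by \eqref{smooth} and scaling.
\item The first bracket is $O(U^{p-2}\varphi^2)$ and contributes $O(\e^{2\nu})$.
\item The next term vanishes if $s=1$. If $s<1$, it equals
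$$\lambda\,\frac{a'(\xi_1)}{a(\xi_1)}\,z_1U^p+O\big(\e^2|z|^2U^p+U^{p-2}\varphi^2\big).$$
By parity the first part contributes only for $k=1$, and then $O(\e)$. The remainder contributes $O(\e^2+\mu+\e^{2\nu})=O(\e^{2\nu})$.
\item In the last bracket, $\lambda^{2s}\frac{d}{dt}\log A(\xi)=O(\iota\e|q_1|)=O(\e^{2\nu})$. The other operators, applied to $U$, give $-\sum_{l\ge0}q_lZ_l$. Applied to $\varphi$, they contribute $O(\e^{2\nu})$, by integration by parts and \eqref{phi}.
\item The term $O(\e^{2s}\mu)$, which comes from $h$, contributes $O(\mu)$.
\end{itemize}
Using \eqref{gram}, we arrive at
\begin{align}
\lambda^{2s}\dot q_k&=-q_k+O(\e^{2\nu})+O(\iota\e)\one_{\{k=1\}},\qquad 0\le k\le n,\label{stab}\\
\lambda^{2s}\dot q_{-1}&=e_0q_{-1}+O(\e^{2\nu}).\label{unstab}
\end{align}
For $k\ge0$ we have $q_k(t_0)=0$, so \eqref{stab} gives $|q_k|\le C\e^{2\nu}+C\iota\e\one_{\{k=1\}}$. Since $\nu>s$, \eqref{ode} now yields \eqref{free}. Moreover, all the $q_k$, including $q_{-1}$, are $o(\e^\nu)$.

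\emph{Step 3.} We show that $\psi=o(1)\VV$.

In $I$ we have $\bar u=U_i+\psi+O(1)=(1+o(1))U_i$. Hence
$$a\bar u^p-\Ds U_i=(p+o(1))\,a(\xi_i)U_i^{p-1}\psi+O(U_i^{p-1})+O(\iota\,\ell_iU_i^p).$$
After division by $\mu\ell_i^{\nu-n}$, the last two terms are $O(\e^{s-\nu/2})$ and $O(\iota\,\ell_i^{1-\nu})$. Also
\begin{equation}\label{short}
U_i^{p-1}\VV\le\big(C(\e/\ell_i)^{2s}+o(1)\big)\FF\quad\text{in }I .
\end{equation}
So Lemma \ref{err} gives
\begin{equation}\label{psieq}
\HH\psi=\one_I\,p\,a(\xi_i)U_i^{p-1}\psi+O(|\psi|)+o(1)\FF .
\end{equation}

We claim that $\psi=o(1)\VV$ on $\{\ell_i\le K\e\}$ for each fixed $K$. Along any sequence $\e\to0$, take any $b$, any index $j$ and any $t_\e\le t(b)$, and put
$$\Psi_\e(z,\tau)=\e^{\alpha/2-\nu}\,\psi\big(\xi_j(t_\e)+\e z,\ t_\e+\e^{2s}\tau\big),\qquad \tau\le0 .$$
We must show that $\Psi_\e(\cdot,0)\to0$ locally uniformly. The functions $\Psi_\e$ are uniformly bounded. By \eqref{psieq} and $\e^{2s}\FF\le\VV$, they satisfy $\HH\Psi_\e=V_\e\Psi_\e+o(1)$ in the rescaled domain. Here $V_\e$ is bounded and tends to $pU^{p-1}$ locally uniformly.

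If $(t_\e-t_0)\e^{-2s}$ stays bounded, the claim follows from \eqref{duh} and $\psi(t_0)=o(1)\VV$. Otherwise, by interior H\"older estimates (see \cite{FR} for $s<1$), a subsequence converges locally uniformly to a solution of
$$\partial_\tau\Psi+\mathcal L\Psi=0\ \text{ in }\R^n\times(-\infty,0],\qquad |\Psi|\le C\langle z\rangle^{\nu-\alpha}.$$
By \eqref{nu}, $\Psi(\tau)$ is bounded in $L^2$. Since $q_{jk}=o(\e^\nu)$, \eqref{gram} and dominated convergence show that $\Psi(\tau)$ is orthogonal to $Z_{-1},\dots,Z_n$. On the orthogonal complement of these functions, $\mathcal L$ is nonnegative and injective. So $e^{-\tau\mathcal L}\to0$ strongly there, and
$$\|\Psi(0)\|_{L^2}^2=\big\langle\Psi(-\tau),e^{-\tau\mathcal L}\Psi(0)\big\rangle\to0\qquad\text{as }\tau\to\infty .$$
This proves the claim.

By the claim and \eqref{short}, the first term on the right of \eqref{psieq} is $o(1)\FF$. Lemma \ref{lin} now gives $\psi=o(1)\VV$.

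\emph{Step 4.} We show that $t(b)=t_2$ for some $b\in Q$.

Suppose not. By Steps 2 and 3, for small $\e$ the inequalities \eqref{boot} hold with a strict margin up to $t(b)$. So equality holds in \eqref{exit} at $t(b)$ for some $j$. By \eqref{unstab}, $|q_{j,-1}|$ is strictly increasing whenever it is close to $\e^{3\nu/2}$. Therefore $t(b)$ is continuous in $b$, and $t(b)=t_0$ on $\partial Q$. Then $b\mapsto(q_{j,-1}(t(b)))_j$ is a retraction of $Q$ onto $\partial Q$, contrary to Brouwer's theorem.

\emph{Step 5.} We make the cloud collapse at time $t_1$.

Fix $b$ as in Step 4. For $0\le\vartheta\le1$, let $u$ solve $\HH u=au^p+h$ with $u(t_0)=v(t_0)+\vartheta\Theta_b$. Then $0\le u\le\bar u$ on $J$. With $w=\bar u-u$, the number
$$\max_{t_0\le t\le t_1}\int_Bw(t)$$
is continuous in $\vartheta$. It vanishes for $\vartheta=1$ and is at least $c\e$ for $\vartheta=0$. Choose $\vartheta$ so that it equals $\e^3$. Then condition (a) of Lemma \ref{collapse} holds. Condition (b) holds with $k=C\e^{-2s}\one_Bw$. Hence $\sup_J\|u-v\|_{L^1}+\|u(t_2)-v(t_2)\|_\varrho\to0$. By continuous dependence, the convergence in $\|\cdot\|_\varrho$ extends to $[t_2,T]$.

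Finally, fix a small $\e$ and let $G=m\vartheta\Theta_b\one_{(t_0-1/m,t_0)}$. As $m\to\infty$, we have $u[h+G](t_0)\to u(t_0)$ in $\|\cdot\|_\varrho$. For $t\le t_0$, the $L^1$ distance from $u[h+G]$ to $v$ is at most $\|\Theta_b\|_{L^1}+O(1/m)$. So $G$ has the required property for large $m$.
\end{proof}

We next replace a source with an arbitrary time profile by one that decreases after time $t_0$.

\begin{proposition}\label{on}
Let $g$ be as in Section 2, let $t_*<t_0<t_1<T$, and let $0\le\beta\in C_c^\infty((t_0,t_1))$. Let $h$ be a smooth source vanishing for $t\le t_0$, and suppose that $u[h+\beta g]$ exists up to $T$. For every $\delta>0$ there is a source $G$, supported in $B\times[t_*,t_1]$ and nonincreasing in $t$ on $[t_0,\infty)$, such that $d_T(u[h+G],u[h+\beta g])<\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We choose a driven cloud.

Let $\eta>0$ be small and put $\lambda_j=\e(\beta+\eta)^{2/\alpha}$. Choose a smooth nondecreasing $\theta$ such that
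$$\theta=0\ \text{ for }t\le t_*,\qquad \dot\theta\le C\theta^{1/p},\qquad \theta=1-\eta e^{-K(t-t_0)}\ \text{ for }t\ge t_0 .$$
For instance, take $\theta=e^{-1/(t-t_*)}$ just after $t_*$. For small $\eta$ we have $\frac{d}{dt}\log(\theta-\theta^p)\le-K/2$ on $[t_0,\infty)$. So we can fix $K$ with
\begin{equation}\label{K}
\frac{d}{dt}\log(\theta-\theta^p)+\frac{p|\dot\beta|}{\beta+\eta}\le-1\qquad\text{for }t\ge t_0 .
\end{equation}
Here $\sigma=\theta(\beta+\eta)$, and $|\sigma-\beta|\le C\eta$ independently of $K$. Fix $\eta$ so small that $v=u[h+\sigma g\one_{\{t<t_1\}}]$ satisfies $d_T(v,u[h+\beta g])<\delta/2$. Choose $t_2\in(t_1,T)$ so that $\bar v=u[h+\sigma g\one_{\{t<t_2\}}]$ exists up to $t_2$.

Let $\bar u\ge0$ vanish for $t\le t_*$ and solve
$$\HH\bar u=f+h,\qquad f=\one_I\Ds U_i+\one_{I^c}a\bar u^p .$$
Define $\psi$ by \eqref{ansatz}. As long as $|\psi|\le\VV$, Lemmas \ref{err} and \ref{lin} give $\psi=o(1)\VV$. So for small $\e$, $\bar u$ exists on $J=[t_*,t_2]$ and this estimate holds there.

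\emph{Step 2.} We estimate $\phi=\bar u-\zeta\Sigma$.

We have
$$\HH\phi=\one_{I^c}a\bar u^p+h+E,\qquad E=\one_I\Ds U_i-\HH(\zeta\Sigma).$$
By \eqref{tail} and $\WW\le C\FF$, we get $|E|\le C(\theta+\dot\theta)\FF$ and $|\partial_tE|\le C\FF$. By \eqref{regions}, $\one_{I^c}|a|\WW^p\le C\FF$. The set $I$ and the weights do not depend on $t$. So the difference quotient $\phi^\tau(t)=(\phi(t)-\phi(t-\tau))/\tau$, which vanishes at $t_*$, satisfies
$$|\HH\phi^\tau|\le C\FF+C\one_{I^c}|a|\WW^{p-1}|\phi^\tau| .$$
Since $h=0$ for $t\le t_0$, we also have
$$|\HH\phi|\le C\theta^{1/p}\FF+C\one_{I^c}|a|\WW^{p-1}|\phi| .$$
Apply Lemma \ref{lin} on $[t_*,t]$ to both inequalities. As $\theta$ is nondecreasing, this yields
\begin{equation}\label{phit}
|\partial_t\phi|\le C\VV,\qquad |\phi|\le C\theta^{1/p}\VV .
\end{equation}

\emph{Step 3.} We define the new source.

Put $\bar G=f-a\bar u^p$, so that $\HH\bar u=a\bar u^p+\bar G+h$ and $\bar G=0$ outside $I$. In $I$, write $U_i=\theta\tilde U_i$, where $\tilde U_i$ is the bubble without the factor $\theta$. Write also $\bar u=(\theta+r)\tilde U_i$. By \eqref{others}, \eqref{regions} and \eqref{phit}, we have $r=o(1)\theta^{1/p}$ and $\partial_tr=o(1)$. Moreover,
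$$\bar G=a(\xi_i)\,\tilde U_i^p\Big[\theta-\frac{a(x)}{a(\xi_i)}(\theta+r)^p\Big]\quad\text{in }I .$$
The bracket equals $\theta(1-\theta^{p-1}+o(1))$, and $\theta\le\theta(t_2)<1$. Hence $\bar G\ge0$. On $[t_0,t_2]$ the bracket converges to $\theta-\theta^p$ together with its time derivative. Since $|Z_0|\le\frac\alpha2U$, we have $|\partial_t\log\tilde U_i^p|\le p|\dot\beta|/(\beta+\eta)$. So by \eqref{K}, $\bar G$ is nonincreasing in $t$ on $[t_0,t_2]$. Also $\int\bar G\,dx\ge c>0$ there.

Let $G=\bar G\one_{\{t<t_1\}}$ and $u=u[h+G]$. Then $w=\bar u-u$ is nonnegative and vanishes for $t\le t_1$. Afterwards $\HH w\ge\bar G$ in $2B$, so $\int_Bw(t_1+\e)\ge c\e$. Lemma \ref{collapse} applies with $t'=t_1+\e$. Together with continuous dependence on $[t_2,T]$, it gives $d_T(u,v)\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}.}

\emph{Step 1.} We show that for every $T'\in(T_0,T)$, the solution $u[G]$ is a $d_T$-limit of solutions $u[G']$ with $G'$ supported in $\omega\times(T_0,T')$.

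By continuous dependence, we may assume that $G$ is a finite sum of terms $\beta(t)g(x)$. Here $0\le\beta\in C_c^\infty((T_0,T))$, and $g$ is as in Section 2 for some ball $B$. Take one term and let $h$ be the rest of the source. Choose $T_0<t_*<t_0<T'$ with $t_0$ earlier than the support of the whole source.

Proposition \ref{on} replaces $\beta g$ by a source that is nonincreasing after $t_0$. The part of this source in $\{t>t_0\}$ is a bounded $L^1$ limit of finite sums
$$\sum_mg_m(x)\one_{(t_0,\tau_m)}(t),\qquad 0\le g_m\in C_c^\infty(B),\quad \tau_m<T .$$
Proposition \ref{off} removes these terms one after another, since it allows an arbitrary additional source. After a final mollification, $\beta g$ has been replaced by a smooth source supported in $\omega\times(T_0,T')$.

Now repeat this for the other terms. There are finitely many operations, and each makes an arbitrarily small error in $d_T$.

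\emph{Step 2.} We iterate.

We may assume $\delta<\|u[G](T)\|_\varrho$. Take $T=T_1>T_2>\cdots$ with $T_k\to T_0$, and let $G_1=G$. Suppose that $G_k$ is supported in $\omega\times(T_0,T_k)$ and that $u_k=u[G_k]$ exists up to $T$. Apply Step 1 with final time $T_k$, and use continuous dependence on $[T_k,T]$. This gives $G_{k+1}$, supported in $\omega\times(T_0,T_{k+1})$, with
$$\sup_{t\le T}\|u_{k+1}-u_k\|_{L^1}+\sup_{T_k\le t\le T}\|u_{k+1}-u_k\|_\varrho<2^{-k-1}\delta .$$
So $u_k$ converges in $\|\cdot\|_\varrho$, locally uniformly on $(T_0,T]$. The limit $u$ is a nonnegative mild solution with zero source, and $d_T(u,u[G])<\delta$. Each $u_k$ vanishes near $T_0$, so $\|u(t)\|_{L^1}\to0$ as $t\downarrow T_0$.

Since $u(T)\not\equiv0$, uniqueness gives $u(t)\not\equiv0$ for all $t\in(T_0,T]$. On compact time intervals $\HH u\ge-Cu$, so $u>0$ in $\Omega$. Interior regularity \cite{FR} then shows that $u$ is classical. \qed

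\section{Existence}

We first note that small solutions are global. Under (A) we have $S(t)\varrho\le CP_{1+t}$ and
$$\big\||a|P_{1+t}^{\,p-1}\big\|_\infty\le C(1+t)^{\frac{\gamma-n(p-1)}{2s}} .$$
The right side is integrable on $(0,\infty)$, because $n(p-1)-2s=2sp>\gamma$. Hence, for small $\delta_*>0$, the equation with zero source has a supersolution $y(t)S(t)\varrho$ with $\delta_*=y(0)\le y(t)\le2\delta_*$. So a nonnegative solution with $\|u(0)\|_\varrho\le\delta_*$ exists for all $t>0$, and $u(t)\le CP_{1+t}$.

\medskip\noindent\textbf{Proof of Theorem \ref{thm1}.}
Hypothesis (A) holds with $\Omega=\R^n$, $a=x_1$, $\gamma=1$ and $\omega=\{x_1>0\}$. Take a source $G\not\equiv0$ supported in $\{t<0\}$, so small that $\|u[G](0)\|_\varrho<\delta_*/2$. Apply Theorem \ref{thm3} with $T_0=-\infty$, $T=0$ and $\delta=\delta_*/2$. The resulting positive ancient solution extends to all $t\in\R$. Its norm $\|u(t)\|_\varrho$ is locally bounded in $t$, and $u(t)\le CP_{1+t}$ for $t\ge0$. \qed

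\medskip\noindent\textbf{Proof of Theorem \ref{thm2}.}
Hypothesis (A) holds with $a=1$ and $\omega=\Omega$. We may assume $u_0\in C_c^\infty(\Omega)$ and $u_0\not\equiv0$. For $G=m\,u_0\one_{(-2/m,-1/m)}$ we have $\|u[G](0)-u_0\|_\varrho\to0$ as $m\to\infty$. Theorem \ref{thm3} gives the first assertion, even in the norm $\|\cdot\|_\varrho$. If $T_0=-\infty$, $\|u_0\|_\varrho<\delta_*$ and $\delta$ is small, the solution is entire. In a ball, it is nonradial if $u_0$ is nonradial and $\delta$ is small. \qed

\section{Nonexistence}

In this section $s=1$. Galilean invariance lets the reflecting plane move in time. This replaces the bound at $t=-\infty$ used in \cite{PQ}. Write $x^\lambda=(2\lambda-x_1,x')$.

\medskip\noindent\textbf{Proof of Theorem \ref{thm4}.}

\emph{Step 1.} We show that $w(x,t)=u(x,t)-u(x^0,t)\le0$ for $x_1<0$.

In this half space $\partial_tw-\Delta w+|x_1|w_+^p\le0$, and $w=0$ on the boundary. Let $k=\frac3{2(p-1)}$ and $F(y)=2-e^{-by}$, where $b^2=3(2k+1)$. For large $M$,
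$$-kF-\tfrac y2F'-F''+M^{p-1}yF^p\ge0\qquad\text{for }y\ge0 .$$
Indeed, $kF+\frac y2F'\le2k+1$. This is dominated by $-F''$ for $y\le1/b$, and by the last term for $y\ge1/b$. Hence $M(t-t_0)^{-k}F(|x_1|/\sqrt{t-t_0})$ is a supersolution. It tends to $+\infty$ uniformly as $t\downarrow t_0$, so $w\le2M(t-t_0)^{-k}$. Now let $t_0\to-\infty$.

\emph{Step 2.} We show that $u$ is nondecreasing in $x_1$ for $x_1>0$.

For $c>0$, put
$$\lambda(t)=c(t-t_0),\qquad y=\lambda(t)-x_1,\qquad \tilde u(x,t)=e^{cy}u(x^{\lambda(t)},t).$$
As long as $0<(p-1)c\lambda\le1$, a direct computation gives, for $y>0$,
$$\partial_t\tilde u-\Delta\tilde u=(\lambda+y)e^{-(p-1)cy}\,\tilde u^p\ge\lambda e^{-y/\lambda}\,\tilde u^p\ge x_1\tilde u^p .$$
We have $\tilde u=u$ for $y=0$, and $\tilde u\ge u$ at $t=t_0$ by Step 1. Where $u>\tilde u$, both functions are bounded and $x_1\le\lambda$. So the maximum principle gives $u\le\tilde u$ for $y>0$.

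Given $\lambda>0$ and $t<T$, take $t_0=t-\lambda/c$ and let $c\to0$. We obtain $u(x,t)\le u(x^\lambda,t)$ for $x_1<\lambda$.

\emph{Step 3.} We finish with the eigenfunction argument used in \cite{CWW}.

If $u\not\equiv0$, then $u(\cdot,t_0)>0$ for some $t_0<T$. Let $\phi$ be the first Dirichlet eigenfunction of the unit ball, with eigenvalue $\Lambda$ and $\int\phi=1$. For $R>1$ put $Y_R(t)=\int u(x_1+R,x',t)\phi(x)\,dx$. Jensen's inequality gives
$$Y_R'\ge-\Lambda Y_R+(R-1)Y_R^p .$$
By Step 2, $Y_R(t_0)\ge c_0>0$ independently of $R$. For large $R$, $Y_R$ blows up before time $T$, which is a contradiction. \qed

\section{Appendix}

\begin{lemma}\label{centers}
Along a sequence $\e\to0$ there are points of $\operatorname{supp}g$ satisfying \eqref{pts}.
\end{lemma}

\begin{proof}
Let $k\to\infty$ through the integers. If $s\le\frac12$, take the grid $r\mathbb Z^n$ with $r=1/k$. If $s>\frac12$, let $r=k^{1-n}$, and let $\pi:\mathbb Z\to\{0,\dots,k-1\}^{n-1}$ have period $k^{n-1}$ and be bijective on a period. In this case take the grid
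$$\big\{r\,(m_1,\ m'+\pi(m_1)/k):\ m\in\mathbb Z^n\big\}.$$
Since $\operatorname{diam}B<1$, distinct grid points in $B$ have distinct projections in $(r/k)\mathbb Z^{n-1}$. So in both cases the grid points in $B$ have images under $\Pi$ that are $r^{n/D}$-separated.

Let $\rho=g/(A\int U^p)$, and define $\e$ by $\mu=r^n\max\rho$. Divide $\R^n$ into cubes of side $\sqrt r$. In each cube keep a proportion of the grid points equal to the minimum of $\rho/\max\rho$ on that cube, rounding the number down. The retained points satisfy $\mu\sum_j\delta_{\xi_j^0}\rightharpoonup\rho$, and \eqref{pts} follows.
\end{proof}

\begin{lemma}\label{pot}
For either kind of cloud,
$$S(t-t_*)\VV(t_*)+\int_{t_*}^tS(t-\tau)\FF(\tau)\,d\tau\le C\VV(t).$$
\end{lemma}

\begin{proof}
The centers have bounded speed, and if $s\le\frac12$ they move by $O(\e)$ in total. Hence
$$|\xi_j(t)-\xi_j(\tau)|\le C\big(\e+(t-\tau)^{1/2s}\big).$$
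A translation by $O(\e)$ changes $\ell_j$ by a bounded factor. A translation by $O((t-\tau)^{1/2s})$ does the same to $P_{t-\tau}$. So, at the cost of a constant, we may freeze each center at its position at time $t$.

For $x\in2B$, use \eqref{conv}, the identity $\int_0^\infty P_\tau\,d\tau=C|x|^{-\alpha}$, and
$$|x|^{-\alpha}*\ell_j^{\nu-n}\le C\ell_j^{\nu-\alpha},$$
which holds because $0<\nu<\alpha$. Summing over $j$ gives the claim on $2B$.

Outside $B$ both $\VV$ and $\FF$ are at most $C\varrho$, and their integrals over $B$ are bounded. Also $P_\tau(x-y)\le C\varrho(x)$ for $x\notin2B$, $y\in B$ and $\tau\le|J|$. This gives the claim outside $2B$.
\end{proof}

\end{document}
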